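\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Gs}{\mathcal G}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ts}{\mathcal T}
\newcommand{\Te}{\mathscr T}
\newcommand{\sr}[1]{{\langle #1\rangle}}
\newcommand{\ymin}{y_{\min}}
\newcommand{\ymax}{y_{\max}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Attr}{Attr}

\title[Duality and equilibria for the stratified ASG]{Duality and equilibria
for the stratified ancestral selection graph: a short proof}
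\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baake, Cordero, and Hummel showed that the mutation--selection equation with
pairwise interaction is dual to the stratified ancestral selection graph, and
that its equilibria are described by the long-term behaviour of this graph.
We give a short, self-contained proof for all parameter values. Each state of
the graph is a polynomial that is affine in every variable, and each transition
is a substitution for one variable. The duality then follows from the chain
rule, without passing through the embedded and the pruned graph. The
representation of the equilibria follows by comparison with the two
monomorphic initial populations. We also derive the ancestral type
distribution from a first-step decomposition, which applies to bidirectional
mutation as well.
\end{abstract}
\maketitle

\section{Introduction}

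A deterministic model of population genetics prescribes how type frequencies
change, and at first sight says nothing about who descends from whom. If the
model is the law of large numbers of a stochastic one, however, it inherits a
genealogy. The potential ancestors of an individual form a random tree, a
version of the \emph{ancestral selection graph (ASG)} of Krone and
Neuhauser~\cite{KN}, and a duality expresses the solution of the differential
equation as an expectation over this tree. For the mutation--selection equation
with genic selection, it is enough to count lines in the tree
\cite{BCH18,Cordero}.

\smallskip

With pairwise interaction, the shape of the tree matters. Baake, Cordero, and
Hummel~\cite{BCH} encode the relevant part of it in the \emph{stratified ASG
(sASG)}. Their central result is the duality between the sASG and the
differential equation, together with the ensuing stochastic representation of
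the equilibria \cite[Thms.~2.22 and~2.25]{BCH}. They prove the duality for the
full tree (the \emph{embedded ASG}) by structural induction. They then
transfer it to a \emph{pruned ASG}, and from there to the sASG, by means of
couplings and a series of lemmas on type propagation
\cite[Lems.~4.4--4.9]{BCH}. That the long-term limit is a Bernoulli variable is
obtained from a distributional fixed-point equation and an analysis of its
second moment.

\smallskip

Two of these steps have known alternatives. The duality for the full tree is an
instance of a theorem of Mach, Sturm, and Swart \cite[Thm.~1.6]{MSS}; see
\cite{EFP,AHR} for the related voting models and \cite{CHS} for a duality based
on Bernstein polynomials. Moreover, the extremal fixed points of a monotone
recursion on a tree are endogenous \cite[Lem.~15]{AB}, \cite[Prop.~1.20]{MSS}.
Both alternatives concern the full tree, so the transfer to the sASG is still
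required.

\smallskip

In this note, we work with the sASG alone. We give every line its own variable,
which turns a state into a polynomial that is affine in each variable. A
transition substitutes an expression for one variable; pruning merely rewrites
the result and is invisible to the generator. The generator identity behind the
duality thus becomes a single application of the chain rule. No auxiliary
process, coupling, or moment calculation is needed. The complete proof of the
two theorems consists of Sections~\ref{sec:dual} and~\ref{sec:long}. It uses
Dynkin's formula for finite chains and the martingale convergence theorem, but
no result from the papers just mentioned.

\smallskip

Several ingredients are borrowed. Differentiating a multi-affine polynomial
along the diagonal is the calculation behind the Margulis--Russo
formula~\cite{Margulis,Russo}. The interpretation of the trees as Boolean
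functions, the generator identity for the embedded ASG, and the martingale
argument are in~\cite{BCH}. The comparison with the extremal initial values is
the monotonicity idea of \cite{AB,MSS}, and means are compared in a similar way
in the proof of \cite[Cor.~2.26]{BCH}. Our contribution is the direct proof of
the duality for the sASG, and an arrangement of the remaining argument in which
this comparison yields the Bernoulli property.

\smallskip

Section~\ref{sec:main} sets up the objects and states the results. We prove the
duality in Section~\ref{sec:dual}, the representation of the equilibria in
Section~\ref{sec:long}, and the formula for the ancestral type distribution in
Section~\ref{sec:anc}. We define the sASG by its transition rates;
Section~\ref{sec:same} checks that this is the process constructed
in~\cite{BCH}, and is not used elsewhere.

\section{Main results and constructions}\label{sec:main}

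\subsection{The mutation--selection equation with pairwise interaction}
Fix $u>0$, $s,\gamma\geq0$, and $\nu_0,\nu_1\geq0$ with $\nu_0+\nu_1=1$. There
is a fit type~$0$ and an unfit type~$1$. The frequency $y(t;y_0)$ of type~$1$
starts at $y_0\in[0,1]$ and solves
\begin{equation}\label{eq:ode}
\dot y=F(y):=-y(1-y)\big[s+\gamma(1-y)\big]+u\nu_1(1-y)-u\nu_0y .
\end{equation}
Since $F(0)=u\nu_1\geq0$ and $F(1)=-u\nu_0\leq0$, solutions stay in $[0,1]$,
and the non-zero polynomial $F$ has a smallest zero $\ymin$ and a largest zero
$\ymax$ in $[0,1]$. As for any scalar autonomous equation, a solution is
monotone in~$t$, does not cross a zero of~$F$, and converges to a zero
$y_\infty(y_0)$. In particular,
\begin{equation}\label{eq:ends}
y_\infty(0)=\ymin\qquad\text{and}\qquad y_\infty(1)=\ymax .
\end{equation}
We write $\Attr(\bar y):=\{y_0\in[0,1]:y_\infty(y_0)=\bar y\}$.

\subsection{The stratified ASG}\label{sec:sasg}
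A \emph{weighted tripod tree} is a finite, unordered rooted tree of the
following kind. The vertices at odd distance from the root are called
\emph{secondary} and have exactly two children. The others are called
\emph{primary} and carry a weight $m(v)\in\mathbb N_0$, which is positive if
$v$ is a leaf other than the root. We think of $v$ as holding $m(v)$
\emph{lines}. Let $\Upsilon_\Delta$ be the set of these trees together with an
extra state~$\Delta$ that has no lines, and let $\sr n$ be the tree that
consists of a root of weight~$n$.

\begin{definition}[sASG process]\label{def:sasg}
The \emph{sASG process} $(\Te_t)_{t\geq0}$ is the continuous-time Markov chain
on $\Upsilon_\Delta$ in which every line $i$, held by the vertex $v$ say,
triggers the following transitions.
\begin{enumerate}[leftmargin=2.5em]
\item[$(\curlyvee)$] At rate $s$, add a line to $v$.
\item[$(\pitchfork)$] At rate $\gamma$, give $v$ a new secondary child, whose
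two children are leaves of weight~$1$.
\item[$(\times)$] At rate $u\nu_1$, remove $i$. Then, as long as there is a
non-root leaf of weight~$0$, delete its parent and all descendants of that
parent.
\item[$(\circ)$] At rate $u\nu_0$, go to $\Delta$ if $v$ is the root.
Otherwise, delete $v$, its descendants, and its parent, and merge the sibling
of $v$ into the grandparent of $v$ by pooling their lines and their children.
\end{enumerate}
The states $\sr0$ and $\Delta$ are absorbing.
\end{definition}

Put $a\vee b:=a+b-ab=1-(1-a)(1-b)$, and attach a variable $x_i$ to every
line~$i$ of a tree~$\Ts$. Starting at the leaves, define for each primary
vertex $v$ the polynomial
\begin{equation}\label{eq:P}
P_v:=\prod_{i\text{ line of }v}x_i\ \prod_{w\text{ child of }v}
\big(P_{w'}\vee P_{w''}\big),
\end{equation}
where $w'$ and $w''$ are the children of $w$. Let $P_\Ts$ be the polynomial of
the root, let $P_\Delta:=0$, and set
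\[
\Hs(\Ts,y):=P_\Ts(y,\dots,y),\qquad y\in[0,1].
\]
For example, $\Hs(\sr n,y)=y^n$, and a transition $(\pitchfork)$ takes $\sr1$
to a tree with polynomial $x_1(x_2\vee x_3)$. For $x_i\in\{0,1\}$,
\eqref{eq:P} is the recursion for the \emph{output type} in
\cite[Def.~2.21]{BCH}. Distinct subtrees have distinct lines, so the recursion
is preserved under expectation when the $x_i$ are independent Bernoulli
variables with parameter~$y$. Hence $\Hs(\Ts,y)$ is the probability that the
output type is~$1$, which is the duality function of~\cite{BCH}.

\begin{theorem}[Duality sASG; {\cite[Thm.~2.22]{BCH}}]\label{thm:dual}
For all $\Ts\in\Upsilon_\Delta$, $y_0\in[0,1]$, and $t\geq0$,
\[
\Hs\big(\Ts,y(t;y_0)\big)=\E_\Ts\big[\Hs(\Te_t,y_0)\big].
\]
In particular, $y(t;y_0)=\E_{\sr1}[\Hs(\Te_t,y_0)]$.
\end{theorem}

\subsection{Applications I --- long-term type frequency}\label{sec:appI}
Let $T_{\sr0}$ and $T_\Delta$ be the hitting times of the absorbing states, and
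let $T_{\mathrm{abs}}$ be their minimum.

\begin{theorem}[Stochastic representation of equilibria;
{\cite[Thm.~2.25, Cor.~2.26]{BCH}}]\label{thm:eq}
For every $y_0\in[0,1]$ and every initial state, $\Hs(\Te_t,y_0)$ converges
almost surely, as $t\to\infty$, to a random variable
$\Hs_\infty(y_0)\in[0,1]$. If $\Te_0=\sr1$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item We have $\ymin=\Pb(T_{\sr0}<\infty)$, $\ymax=\Pb(T_\Delta=\infty)$, and
\[
y_\infty(y_0)=\Pb(T_{\sr0}<\infty)
+\E\big[\1_{\{T_{\mathrm{abs}}=\infty\}}\Hs_\infty(y_0)\big].
\]
\item Almost surely,
\[
\Hs_\infty(y_0)=\begin{cases}
\1_{\{T_{\sr0}<\infty\}},&\text{if }y_0\in\Attr(\ymin),\\
\1_{\{T_\Delta=\infty\}},&\text{if }y_0\in\Attr(\ymax).
\end{cases}
\]
\item $\Hs_\infty(y_0)$ is Bernoulli distributed with parameter
$y_\infty(y_0)$, except possibly when $F$ has three distinct zeros in $[0,1]$
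and $y_0$ is the middle one. In this exceptional case, $y_0$ is an unstable
equilibrium in $(0,1)$.
\end{enumerate}
\end{theorem}

\subsection{Applications II --- ancestral type distribution}\label{sec:appII}
Ancestors are read off the \emph{embedded ASG} $(a_r)_{r\geq0}$, a growing
ordered tree that we start from a single vertex. Independently, each leaf
receives two children at rate~$s$, three children at rate~$\gamma$, one child
and the mark $\times$ at rate $u\nu_1$, and one child and the mark $\circ$ at
rate $u\nu_0$.

\smallskip

Give the leaves of $a_r$ independent Bernoulli types with parameter $y_0$.
Every vertex then obtains a pair (\emph{type}, \emph{ancestral type}) as
follows. A leaf of type $c$ has the pair $(c,c)$. A vertex marked $\times$
(resp.~$\circ$) has type~$1$ (resp.~$0$) and the ancestral type of its child. A
binary vertex copies the pair of its right child if that child is fit, and a
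ternary vertex does so if its middle and right children are both fit. Otherwise,
the pair of the left child is copied. Let $g_r(y_0)$ be the probability that
the root has ancestral type~$1$.

\begin{theorem}[Ancestral type distribution]\label{thm:anc}
Write $y_r:=y(r;y_0)$ and $\sigma_r:=s+\gamma(1-y_r)$. If $\nu_0=0$, then
\begin{equation}\label{eq:g0}
g_r(y_0)=y_0\exp\Big(-\int_0^r(1-y_\xi)\,\sigma_\xi\dd\xi\Big).
\end{equation}
For arbitrary $\nu_0\in[0,1]$,
\begin{equation}\label{eq:g}
g_r(y_0)=y_0-y_0(1-y_0)\int_0^r\sigma_\xi
\exp\Big(\int_0^\xi\big[(2y_\eta-1)\sigma_\eta-u\big]\dd\eta\Big)\dd\xi .
\end{equation}
In particular, $g_r(y_0)$ is non-increasing in $r$ and converges as
$r\to\infty$.
\end{theorem}

The case $\nu_0=0$ is \cite[Thm.~2.32]{BCH}. A representation for $\nu_0>0$ is
asked for in \cite[Sect.~2.9, Question~(3)]{BCH}.

\section{The sASG and its duality: proofs related to
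Section~\ref{sec:sasg}}\label{sec:dual}

The operations $ab$ and $a\vee b$ are affine in each argument, are
non-decreasing maps from $[0,1]^2$ to $[0,1]$, and send $(0,0)$ to $0$ and
$(1,1)$ to~$1$. Each variable enters the recursion~\eqref{eq:P} exactly once.
Hence $P_\Ts$ is affine in each variable, and $\Hs(\Ts,\cdot)$ is a
non-decreasing map from $[0,1]$ to itself. Since non-root leaves have positive
weight, we also have
\begin{equation}\label{eq:01}
\Hs(\Ts,0)=\1_{\{\Ts=\sr0\}}\qquad\text{and}\qquad
\Hs(\Ts,1)=\1_{\{\Ts\neq\Delta\}} .
\end{equation}

\begin{lem}[Transitions are substitutions]\label{lem:sub}
The transitions $(\curlyvee)$, $(\pitchfork)$, $(\times)$, and $(\circ)$ at the
line $i$ change $P_\Ts$ by replacing $x_i$ with
\[
x_ix',\qquad x_i(x'\vee x''),\qquad 1,\qquad\text{and}\qquad 0,
\]
respectively, where $x'$ and $x''$ are the variables of the new lines.
\end{lem}

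\begin{proof}
The first two cases are immediate from~\eqref{eq:P}. In $(\times)$, removing
$i$ sets $x_i=1$. A leaf of weight~$0$ has polynomial~$1$, so each subsequent
deletion discards a factor $1\vee a=1$ and changes nothing. In $(\circ)$,
setting $x_i=0$ gives $P_v=0$, which is $P_\Delta$ if $v$ is the root.
Otherwise, let $\tilde v$ be the sibling of $v$. The factor
$P_v\vee P_{\tilde v}$ in the polynomial of the grandparent becomes
$P_{\tilde v}$, and multiplying by $P_{\tilde v}$ amounts to adding the lines
and the children of $\tilde v$ to the grandparent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual} (duality sASG)]
Let $\Gs$ be the generator of the sASG process. As $P_\Ts$ is affine in $x_i$,
moving $x_i$ from $y$ to $z$, with all other variables equal to $y$, changes
its value by $(z-y)\,\partial_iP_\Ts(y,\dots,y)$. By Lemma~\ref{lem:sub}, the
four transitions correspond to $z=y^2$, $y(y\vee y)$, $1$, and $0$. Weighting
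the increments $z-y$ with the rates gives
\[
s(y^2-y)+\gamma\big(y(2y-y^2)-y\big)+u\nu_1(1-y)-u\nu_0y=F(y).
\]
Summing over the lines and using the chain rule, we obtain
\begin{equation}\label{eq:gen}
\Gs\Hs(\cdot,y)(\Ts)=F(y)\sum_i\partial_iP_\Ts(y,\dots,y)
=F(y)\,\partial_y\Hs(\Ts,y).
\end{equation}
Fix $t$ and put $\varphi(r,\Ts):=\Hs(\Ts,y(t-r;y_0))$ for $r\in[0,t]$. By
\eqref{eq:ode} and~\eqref{eq:gen}, $\partial_r\varphi+\Gs\varphi=0$. Let $J_n$
be the time of the $n$th jump, with $J_n=\infty$ if there is none. Only finitely
many states can be reached in $n$ jumps, so Dynkin's formula yields
\[
\varphi(0,\Ts)=\E_\Ts\big[\varphi(t\wedge J_n,\Te_{t\wedge J_n})\big].
\]
A jump adds at most two lines. If $\Ts$ has $M$ lines, the total rate after $k$
jumps is therefore at most $(s+\gamma+u)(M+2k)$, and so $J_n\to\infty$ almost
surely. Since $0\leq\varphi\leq1$, letting $n\to\infty$ gives
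$\varphi(0,\Ts)=\E_\Ts[\varphi(t,\Te_t)]$, as claimed.
\end{proof}

\begin{remark}[Duality for the embedded ASG]\label{rem:easg}
Give each leaf of an embedded ASG a variable. Assign the polynomial $1$
(resp.~$0$) to a vertex marked $\times$ (resp.~$\circ$), $P_LP_R$ to a binary
vertex, and $P_L(P_M\vee P_R)$ to a ternary one, where $L,M,R$ denote the left,
middle, and right child. On $\{0,1\}$, this is the rule for the types in
Section~\ref{sec:appII}. The polynomial of the root is affine in each variable,
and the transitions are by definition the substitutions of
Lemma~\ref{lem:sub}. The proof above thus applies word for word and yields
\cite[Thm.~2.10]{BCH}. In particular, the root of $a_r$ is unfit with
probability $y(r;y_0)$.
\end{remark}

\section{Long-term type frequency: proofs related to
Section~\ref{sec:appI}}\label{sec:long}

\begin{proof}[Proof of Theorem~\ref{thm:eq} (stochastic representation of
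equilibria)]
By the Markov property and Theorem~\ref{thm:dual},
\[
\E\big[\Hs(\Te_{t+r},y_0)\mid(\Te_\xi)_{\xi\leq t}\big]
=\Hs\big(\Te_t,y(r;y_0)\big).
\]
Either $y(r;y_0)\geq y_0$ for all $r$, or $y(r;y_0)\leq y_0$ for all $r$. Since
$\Hs(\Ts,\cdot)$ is non-decreasing, $(\Hs(\Te_t,y_0))_{t\geq0}$ is a sub- or a
supermartingale. It is right-continuous with values in $[0,1]$, so it converges
almost surely.

\smallskip

Now let $\Te_0=\sr1$. Bounded convergence in Theorem~\ref{thm:dual} gives
$\E[\Hs_\infty(y_0)]=y_\infty(y_0)$. Together with \eqref{eq:01}, monotonicity,
and~\eqref{eq:ends}, this shows that, almost surely,
\begin{equation}\label{eq:sandwich}
\1_{\{T_{\sr0}<\infty\}}=\Hs_\infty(0)\ \leq\ \Hs_\infty(y_0)\ \leq\
\Hs_\infty(1)=\1_{\{T_\Delta=\infty\}},
\end{equation}
and that the three variables have means $\ymin$, $y_\infty(y_0)$, and $\ymax$.
The two indicators agree on $\{T_{\mathrm{abs}}<\infty\}$, so (a) follows.
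Ordered random variables with the same mean are almost surely equal, so (b)
follows.

\smallskip

By (b), $\Hs_\infty(y_0)$ is a Bernoulli variable, with mean $y_\infty(y_0)$,
unless $b:=y_\infty(y_0)$ lies strictly between $\ymin$ and $\ymax$. In that
case $F$ has three distinct zeros, so $\gamma>0$ and
\[
F(y)=-\gamma(y-\ymin)(y-b)(y-\ymax).
\]
Then $F<0$ on $(\ymin,b)$ and $F>0$ on $(b,\ymax)$. Thus $b\in(0,1)$ is
unstable and attracts no point but itself, whence $y_0=b$. This proves (c).
\end{proof}

\section{Ancestral type distribution: proofs related to
Section~\ref{sec:appII}}\label{sec:anc}

\begin{proof}[Proof of Theorem~\ref{thm:anc} (ancestral type distribution)]
For $j\in\{0,1\}$, let $p_j(r)$ be the probability that the root of $a_r$ has
the pair $(j,1)$. Then $g_r(y_0)=p_0(r)+p_1(r)$, $p_0(0)=0$, and $p_1(0)=y_0$.
The first event occurs at rate $\lambda:=s+\gamma+u$. If it occurs at time
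$r-\xi$, the children of the root carry independent copies of $a_\xi$, and each
child is unfit with probability $y_\xi$ by Remark~\ref{rem:easg}. Therefore
\[
p_j(r)=e^{-\lambda r}p_j(0)+\int_0^re^{-\lambda(r-\xi)}Q_j(\xi)\dd\xi ,
\]
where, by the propagation rules and with the argument $\xi$ suppressed,
\begin{align*}
Q_0&=s(p_0+yp_0)+\gamma\big((1-y)p_0+(y\vee y)p_0\big)+u\nu_0(p_0+p_1),\\
Q_1&=syp_1+\gamma(y\vee y)p_1+u\nu_1(p_0+p_1).
\end{align*}
So the $p_j$ are continuous, hence differentiable, and
$\dot p_j=Q_j-\lambda p_j$. That is,
\begin{equation}\label{eq:lin}
\dot p_0=y\sigma p_0+u\nu_0p_1-u\nu_1p_0,\qquad
\dot p_1=-(1-y)\sigma p_1+u\nu_1p_0-u\nu_0p_1 .
\end{equation}
If $\nu_0=0$, the first equation gives $p_0\equiv0$, and the second then
gives~\eqref{eq:g0}.

\smallskip

In general, put $g:=p_0+p_1$ and $D:=p_1-yg$. Inserting $p_1=yg+D$ and
$p_0=(1-y)g-D$ into~\eqref{eq:lin} yields $\dot g=-\sigma D$ and
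$\dot p_1=F(y)g-[(1-y)\sigma+u]D$. Hence
\[
\dot D=\dot p_1-F(y)g-y\dot g=\big[(2y-1)\sigma-u\big]D,\qquad
D(0)=y_0(1-y_0).
\]
Solving for $D$ and integrating $\dot g=-\sigma D$ proves~\eqref{eq:g}.
\end{proof}

\section{Pruning and stratification: comparison of the definitions}
\label{sec:same}

In \cite{BCH}, the sASG process is introduced as the stratification of the
pruned ASG, and its rates are derived afterwards. We recall this construction
and check that it gives Definition~\ref{def:sasg}.

\smallskip

A \emph{pruned tree} is either a single vertex marked $\times$ or $\circ$, or
an ordered tree with outdegrees $0$, $2$, and $3$ whose only marks are $\times$'s
on leaves that are left children of ternary vertices. Cutting the edges from
each ternary vertex to its middle and right child splits the tree into
\emph{regions}. The \emph{stratification} of the vertex marked $\circ$
is~$\Delta$. For any other pruned tree, it has a primary vertex for each
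region, whose lines are the unmarked leaves of the region and whose children
are its ternary vertices; the children of a ternary vertex are the two regions
cut off there. A \emph{firewall} is the root, a binary vertex, the left child of
a ternary vertex, or a ternary vertex with an unmarked left child.

\smallskip

In the pruned ASG, each unmarked leaf $\ell$ receives two children at rate $s$
and three children at rate~$\gamma$. It also triggers the following operations
at rates $u\nu_1$ and $u\nu_0$, respectively.
\begin{enumerate}[leftmargin=3em]
\item[$(\pi^\times)$] If $\ell$ is a firewall, mark it with $\times$.
Otherwise, let $w$ be the nearest ancestor of $\ell$ that is a firewall. Replace
the subtree at $w$ with the subtree at the child not leading to $\ell$ if $w$
is binary, and with the subtree at the left child if $w$ is ternary.
\item[$(\pi^\circ)$] If $\ell$ is in the region of the root, go to the single
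vertex marked $\circ$. Otherwise, remove the subtree at the root of the region
of $\ell$, so that its parent $w$ becomes binary. If the left child of $w$ is
marked, replace the subtree at $w$ with the subtree at its other child.
\end{enumerate}

\begin{proposition}
The stratification of the pruned ASG is the chain of
Definition~\ref{def:sasg}.
\end{proposition}

\begin{proof}
It suffices to show that each operation at $\ell$ induces the corresponding
transition at the line~$\ell$. This is clear for the two branchings. In
$(\pi^\circ)$ with $\ell$ outside the region of the root, the region of $\ell$
and its descendants disappear. Making $w$ binary deletes the secondary vertex
$w$ and joins the sibling region to that of $w$, and dropping a marked leaf has
no effect on the stratification. This is $(\circ)$; the case of the root region
is immediate.

\smallskip

For $(\pi^\times)$, call the unmarked leaves and ternary vertices of a region
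its \emph{items}. The transition $(\times)$ deletes the item $\ell$, and
whenever a non-root region loses its last item, it deletes the ternary vertex
from which that region was cut. Note that a subtree with an unmarked root
contributes an item to the region of this root. If $\ell$ is a firewall, its
region is the root region or contains the ternary parent of $\ell$. So both
operations remove $\ell$ only.

\smallskip

Otherwise, let $\ell=v_0,v_1,\dots,v_k=w$ be the path to $w$. As
$v_0,\dots,v_{k-1}$ are not firewalls, none of them is the left child of a
ternary vertex, and $v_1,\dots,v_{k-1}$ are ternary with marked left children.
Thus, for $j<k$, $v_j$ is the only item of its region whenever $v_{j+1}$ is
ternary. So $(\times)$ deletes $v_0,\dots,v_{k-1}$ in turn, and also $w$ if $w$
is ternary. It then stops. Indeed, since $w$ is a firewall, either $w$ is the
root, or its region retains the ternary parent of $w$, or its region retains an
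item from the unmarked child that $(\pi^\times)$ puts in place of~$w$. These are
exactly the deletions made by $(\pi^\times)$.
\end{proof}

\begin{remark}
The wording of \cite[Def.~2.23]{BCH}, read literally, deviates from
$(\times)$ and $(\circ)$ in some cases where a primary vertex has several
children, because it also discards children that the mutation does not affect.
The proposition shows that Definition~\ref{def:sasg} lists the transitions of
the process that is defined in \cite{BCH} and to which the theorems there refer.
\end{remark}

\end{document}
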